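\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kF}{k_{\rm F}}
\newcommand{\vF}{v_{\rm F}}
\newcommand{\cb}{\bar c_1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Supersonic dispersion of first sound in a Fermi liquid beyond the hydrodynamic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a weakly interacting Fermi liquid, the frequency $\omega_q$ of first sound is known to exceed $c_1q$ at order $q^3$ of the hydrodynamic expansion. We establish the sign of the shift at finite wavenumber, keeping the exact low-temperature collision kernel and all spherical harmonics. For the contact gas with $\kF a\geq-0.675$, we prove that the sound pole exists and satisfies $\omega_q>c_1q$ for all $q\ell\leq1$, where $\ell$ is the mean free path. We also prove that the phase resonance of the density response lies above $c_1q$ for every $q\ell$, from the hydrodynamic to the collisionless regime. We compute the $q^5$ term of the dispersion relation and find, at weak coupling, $\omega_q/c_1q\simeq1+0.114(q\ell)^2-0.144(q\ell)^4$. For arbitrary Landau parameters and collision probability, we give the exact criterion for a positive $q^3$ term, and a condition under which sound is supersonic at all wavenumbers.
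\end{abstract}
\maketitle

\section{Introduction}
Sound in a normal Fermi liquid is governed by Landau's kinetic equation, whose collision kernel can be inverted exactly at low temperature \cite{BS68,JSW,SB70,BP}. Sound propagation was studied with this kernel in the context of ${}^3$He \cite{BS70}, but the passage from frequent to rare collisions is usually described with a single relaxation time \cite{AK,Bedell}. Ultracold gases call for more precise statements. Their kinetic equation has no adjustable parameter, and their density response has been measured from the collisionless to the hydrodynamic regime \cite{Yale}.

The dispersion of first sound in such a gas was obtained by Repplinger, Huang, Ji, Navon and Kurkjian \cite{R}. At second (Burnett) order of the Chapman--Enskog expansion, they found that $\omega_q-c_1q$ is positive and proportional to $q^3$. They also saw, in numerical spectra, that the resonance stays above $c_1q$ throughout the crossover. Later works computed the transport coefficients to the next order in the scattering length $a$ \cite{TK} and at all temperatures \cite{K}, and treated zero sound \cite{TK2}. To our knowledge, the $q^3$ term remains the only analytical result on the dispersion of first sound in this gas that uses the exact kernel. Gavassino has resummed the hydrodynamic expansion into a resolvent of the nonconserved sector \cite{G1}, and evaluated it for the diffusion of monoenergetic particles \cite{G2}. In a Fermi liquid the kernel also mixes energies, so this resolvent is not a scalar continued fraction.

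The $q^3$ term does not settle the sign of the shift at a given wavenumber. We shall see that the next term is negative, and that it amounts to a third of the first for the parameters of Ref.~\cite{Yale}.

In this article, we bound the exact resolvent, which gives results valid to all orders in $q$. After extending the expansion to order $q^5$ [Eq.~\eqref{num}], we show that the sound pole of the contact gas is supersonic up to $q\ell=1$ [Eq.~\eqref{main1}]. A shorter argument covers all $q\ell$ in liquids with a large sound velocity [Eq.~\eqref{fast}]. We then show that the phase resonance of the contact gas is above $c_1q$ in the entire crossover [Eq.~\eqref{main2}].

\section{Transport equation at low temperature}
We consider an unpolarized isotropic Fermi liquid in the limit $T/T_{\rm F}\to0$, driven by a weak potential $U$ of wavevector $\mathbf q$ and frequency $\omega$ ($\hbar=k_{\rm B}=1$). As in Ref.~\cite{R}, the fluctuation of the quasiparticle distribution is written $U(\partial n_{\rm eq}/\partial\epsilon_0)\,\nu(\epsilon,\theta)$. Here $\epsilon=(\epsilon_0-\mu)/T$ is the reduced quasiparticle energy and $\theta$ is the angle to $\mathbf q$. Only even functions of $\epsilon$ are excited. We use the scalar product
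\be
\ps{f}{f'}=\int\frac{\dd\Omega}{4\pi}\int_{-\infty}^{+\infty}\frac{\dd\epsilon}{4\cosh^2(\epsilon/2)}\,f^*f',
\ee
and expand $f=\sum_lf_l(\epsilon)e_l$ on the orthonormal functions $e_l=\sqrt{2l+1}P_l(\cos\theta)$. The operator $V=\cos\theta$ has norm 1 and acts as
\be
Ve_l=b_{l-1}e_{l-1}+b_le_{l+1},\qquad b_l^2=\frac{(l+1)^2}{(2l+1)(2l+3)}=\frac13,\ \frac4{15},\ \frac9{35},\ldots
\ee

The quasiparticle lifetime is $\tau/(\pi^2+\epsilon^2)$, so the mean free path on the Fermi surface is $\ell=\vF\tau/\pi^2$. We set $c=\omega/\vF q$ and $k=q\ell$. The Landau parameters enter through $A_l=1+F_l/(2l+1)$, which are positive and tend to 1 at large $l$. The deviation $\psi$ from local equilibrium is given by $\nu=B\psi$, where $B$ divides the energy average of $\psi_l$ by $A_l$ and leaves the rest of $\psi_l$ unchanged. The transport equation is then \cite{BP}\footnote{The kernel acts on $\psi$, as in the standard formulation \cite{BP}. Ref.~\cite{TK} obtains an additional factor $A_2$ in the viscosity. The difference is immaterial for the contact gas \eqref{contact}, where $A_2=1$.}
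\be
\Big(cB-V+\frac{\ii}{k}M\Big)\psi=-\cos\theta. \label{transport}
\ee
The collision operator $M$ is self-adjoint and diagonal in $l$:
\be
M_lf(\epsilon)=\Big(1+\frac{\epsilon^2}{\pi^2}\Big)f(\epsilon)-\frac{\lambda_l}{\pi^2}\int\dd\epsilon'\,\frac{(\epsilon-\epsilon')\cosh\frac\epsilon2}{\sinh\frac{\epsilon-\epsilon'}2\cosh\frac{\epsilon'}2}f(\epsilon'). \label{M}
\ee
The $\lambda_l$ are angular averages of the collision probability \cite{SB70,BP}. One has $\lambda_0=\lambda_1=1$, $\lambda_l<1$ for $l\geq2$, and $\lambda_l\to0$. The first-sound velocity is $c_1=\cb\vF$ with $\cb^2=A_0A_1/3$.

By the \emph{contact gas} we mean the transport equation of Ref.~\cite{R}, which corresponds to
\be
\tau=\frac{\pi}{2ma^2T^2},\qquad A_0=1+\frac{2\kF a}{\pi},\qquad A_{l\geq1}=1,\qquad\lambda_l=\frac{2-(-1)^l}{2l+1}. \label{contact}
\ee
In the notation of that work, $k=(4/\pi)\,\omega_0\tau_\sigma$, with $\omega_0=\vF q$ and $\tau_\sigma=\tau/4\pi$.

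The null space of $M$ is spanned by $e_0$ and $e_1$. On its orthogonal complement $\mathcal H'$, $M$ has a gap. For the contact gas, Appendix~\ref{appM} gives on $\mathcal H'$
\be
M_0=M_1\geq1,\qquad M_2\geq0.906,\qquad M_{l\geq3}\geq\gamma\equiv0.695,\qquad\ps{e_l}{Me_l}\leq\bar\gamma\equiv\frac43. \label{gaps}
\ee
These are the only properties of the contact kernel that we need at finite wavenumber.

We eliminate $\mathcal H'$ by the usual projection method, as in Refs.~\cite{G1,G2}. Let $V'$ be the projection of $V$ on $\mathcal H'$, and
\be
G(c)=\Big\langle e_2,\Big(cB-V'+\frac{\ii}{k}M\Big)^{-1}e_2\Big\rangle. \label{G}
\ee
The inverse is taken in $\mathcal H'$. It exists and is analytic in $c$ wherever the real or the imaginary part of the operator is bounded below by a positive constant. The components $u_0,u_1$ of $\psi$ along $e_0,e_1$ obey
\be
\frac{cu_0}{A_0}=b_0u_1,\qquad\frac{cu_1}{A_1}-b_0u_0-b_1^2Gu_1=-b_0 .
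\ee
The density response $\chi_\rho$ is a positive multiple of $-u_0/A_0$, hence
\be
\chi_\rho\propto\frac1{D(c)},\qquad D(c)=c^2-\cb^2-2\beta cG(c),\qquad\beta=\frac{2A_1}{15}. \label{D}
\ee
First sound is the zero $z_1$ of $D$ that tends to $\cb$ when $k\to0$. We write $\vF qz_1=\omega_q-\ii\Gamma_q$.

\section{Hydrodynamic limit}
For small $k$, Eq.~\eqref{G} has the convergent expansion
\be
\ii G=k\sum_{n\geq0}(\ii k)^n\Big\langle e_2,M^{-1}\big[(cB-V')M^{-1}\big]^ne_2\Big\rangle. \label{neumann}
\ee
By the implicit function theorem, the equation
\be
z_1=\beta G(z_1)+\sqrt{\cb^2+\beta^2G(z_1)^2} \label{iter}
\ee
defines $z_1$ as a convergent series in $\ii k$ with real coefficients. Thus
\be
\omega_q=c_1q\big[1+\alpha_2k^2+\alpha_4k^4+O(k^6)\big],\qquad\Gamma_q=\vF q\big[d_1k-d_3k^3+O(k^5)\big].
\ee

Let $\varphi=M^{-1}e_2$ and $r_n=\ps{e_2}{M^{-n-1}e_2}$. The viscous times of Ref.~\cite{R} are $\tau_\eta=r_0\tau/\pi^2$ and $t_\eta=\sqrt{r_1}\,\tau/\pi^2$. Terms of Eq.~\eqref{neumann} that are odd in $V'$ vanish, since $V'$ changes the parity of $l$. Using $\ps{\varphi}{B\varphi}=r_1-r_0^2+r_0^2/A_2$, we obtain for any Fermi liquid $d_1=\beta r_0$ and
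\be
\alpha_2=\beta r_0^2\left[\Big(\frac{r_1}{r_0^2}-1\Big)+\frac1{A_2}-\frac1{5A_0}\right]. \label{alpha2}
\ee
The term in parentheses is absent from models with a single relaxation time. It is nonnegative by the Cauchy--Schwarz inequality. Therefore $\alpha_2>0$ for every collision probability when $A_2<5A_0$. The constant 5 is optimal, because $r_1/r_0^2\to1$ when $\lambda_2\to1$ (Appendix~\ref{appM}).

We now continue the expansion for the contact gas, where $B=1$ on $\mathcal H'$ and $\beta=2/15$. The harmonic $l=3$ and the nonconserved part of $l=1$ enter through
\be
s_2=\ps{V'\varphi}{M^{-1}V'\varphi},\qquad s_3=2\ps{V'M^{-1}\varphi}{M^{-1}V'\varphi}+\|M^{-1}V'\varphi\|^2, \label{s}
\ee
and Eq.~\eqref{neumann} becomes
\be
\ii G=kr_0+\ii k^2cr_1-k^3(c^2r_2+s_2)-\ii k^4c(c^2r_3+s_3)+O(k^5).
\ee
We evaluate this at $c=\cb-\ii d_1k+\cb\alpha_2k^2+O(k^3)$ and insert it in Eq.~\eqref{iter}. The orders $k^3$ and $k^4$ give
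\begin{align}
d_3&=\beta(\cb^2r_2+s_2)-2\beta^2r_0r_1,\\
\alpha_4&=-\beta(\cb^2r_3+s_3)+\beta^2\Big(\frac32r_1^2+3r_0r_2+\frac{r_0s_2}{\cb^2}\Big)-\frac{3\beta^3r_0^2r_1}{2\cb^2}-\frac{\beta^4r_0^4}{8\cb^4}.
\end{align}
The six constants are given by explicit series, which we sum in Appendix~\ref{appM}. We recover the value $\alpha_2\simeq0.1414-0.0091/\cb^2$ of Ref.~\cite{R}, and find
\be
\alpha_4\simeq-0.163\,\cb^2-0.099+\frac{0.0033}{\cb^2}-\frac{4.1\times10^{-5}}{\cb^4},\qquad d_3\simeq0.151\,\cb^2+0.015. \label{num}
\ee
The last two terms of $\alpha_4$ never add up to more than $0.07$, so $\alpha_4$ is negative at every coupling. When $\kF a\to0$, $\alpha_2\simeq0.114$ and $\alpha_4\simeq-0.144$.

Ref.~\cite{R} describes the experiment \cite{Yale} by $\kF a=-0.67$ and $\omega_0\tau_\sigma\simeq0.42$, that is $k\simeq0.535$. For these values $\alpha_2k^2\simeq2.7\%$ and $\alpha_4k^4\simeq-0.9\%$. Moreover, if $\cb$ is just above the value $0.254$ at which $\alpha_2$ vanishes, the branch starts supersonic and turns subsonic at $k^2\simeq\alpha_2/|\alpha_4|\ll1$. Positivity at finite $k$ therefore requires a separate argument and a restriction on the coupling.

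\section{First-sound waves at finite wavenumber}
We put $W=1/G$ and factorize Eq.~\eqref{D} as
\be
D=\beta G\,(c+\cb)\big[(c-\cb)Z-1\big],\qquad Z(c)=\frac{W(c)}{\beta}-\frac1{c+\cb}.
\ee
Consider the closed half-disc $\mathcal D=\{|c-\cb|\leq\delta,\ \re c\geq\cb\}$. Suppose that $G$ is analytic and nonzero there, and that
\be
\re Z>0\quad\text{and}\quad|Z|>1/\delta\quad\text{on }\mathcal D. \label{crit}
\ee
Then $\Phi=\cb+1/Z$ maps $\mathcal D$ into its interior. Let $c_*$ be an interior point. By convexity, $c-t\Phi(c)-(1-t)c_*$ does not vanish on the boundary for $0\leq t\leq1$. The argument principle shows that $c-\Phi(c)$, and thus $D$, has exactly one zero in $\mathcal D$. This zero is simple and interior, so it depends analytically on $k$ and its real part exceeds $\cb$.

To check Eq.~\eqref{crit} for the contact gas, we write $c=x-\ii y$ with $y<\gamma/k$. From now on, $\psi\in\mathcal H'$ denotes the solution of
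\be
(c-V'+\ii M/k)\psi=e_2. \label{aux}
\ee
Its $l=2$ component is $\psi_2(\epsilon)=G+\psi_2^\perp(\epsilon)$, where $\psi_2^\perp$ has zero energy average. Let
\be
w_+=b_2\ps{\psi_3}{\psi_2},\qquad w_-=b_1\ps{\psi_1}{\psi_2^\perp},\qquad Y_+=\frac\gamma k-y,\qquad Y_-=\frac1k-y .
\ee
Projecting Eq.~\eqref{aux} on the part $\psi_+$ of $\psi$ with $l\geq3$ gives $w_+=\ps{\psi_+}{(c-V'+\ii M/k)\psi_+}$. By Eq.~\eqref{gaps}, $\im w_+\geq Y_+\|\psi_+\|^2$, and therefore
\be
|w_+|^2\leq b_2^2\|\psi_2\|^2\|\psi_+\|^2\leq\frac{b_2^2\|\psi_2\|^2}{Y_+}\im w_+ .
\ee
This confines $w_+$ to a disc tangent to the real axis at the origin. The part of $\psi$ with $l\leq1$ is treated in the same way. It couples only to $\psi_2^\perp$, because $\psi_1$ has zero energy average. Hence $\im w_\pm\geq0$ and
\be
|\re w_+|\leq X_+\|\psi_2\|^2,\qquad|\re w_-|\leq X_-\|\psi_2^\perp\|^2,\qquad X_+=\frac9{70Y_+},\quad X_-=\frac2{15Y_-}.
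\ee
These inequalities also show that $\psi_2\neq0$, since otherwise all of $\psi$ would vanish. Projecting Eq.~\eqref{aux} on the $l=2$ part of $\psi$ gives
\be
G^*=c\|\psi_2\|^2+\frac\ii k\ps{\psi_2}{M_2\psi_2}-w_+^*-w_-^* .
\ee
The imaginary part is positive, so $G\neq0$. With $G^*=W|G|^2$ and $\|\psi_2\|^2=|G|^2+\|\psi_2^\perp\|^2$, we obtain
\be
\im W\geq\frac{0.906}k-y,\qquad\text{and}\qquad\re W\geq x-X_+\quad\text{if }x\geq X_++X_- . \label{Wbounds}
\ee

We now take $k\leq1$, $\delta=k/5$ and $\cb^2\geq0.19$. The last condition holds for $\kF a\geq-0.675$. On $\mathcal D$ we have $y\leq1/(5k)$, so $X_+<0.26$ and $X_-\leq1/6$. Thus $X_++X_-<0.435<\cb\leq x$, and Eq.~\eqref{Wbounds} yields
\begin{align}
\re Z&\geq\frac{15}2(\cb-0.26)-\frac1{2\cb}>0.16,\\
\im Z&\geq\frac{15}2\,\frac{0.706}k-\frac{k}{20\cb^2}>\frac5k .
\end{align}
Both conditions \eqref{crit} are met. The zero that they provide tends to $\cb$ when $k\to0$, so it is the first-sound pole. This is our first main result: for $\kF a\geq-0.675$ and $0<q\ell\leq1$, first sound is a simple pole of the density response, with
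\be
\boxed{\ \omega_q>c_1q\qquad\text{and}\qquad|\omega_q-\ii\Gamma_q-c_1q|<\tfrac15\vF\ell q^2.\ } \label{main1}
\ee
The range extends to $\omega_0\tau_\sigma=\pi/4$ and contains the experimental parameters quoted above.

The criterion \eqref{crit} also applies to a general Fermi liquid. Let $\bar A=\sup_{l\geq2}A_l\geq1$, so that $V'\leq1\leq\bar AB$ on $\mathcal H'$. We restore $B$ in Eq.~\eqref{aux} and project on $\psi$. The collision term drops out of the real part, and for $x>\bar A$
\be
\re G=\ps{\psi}{(xB-V')\psi}\geq(x-\bar A)\ps{\psi}{B\psi}\geq(x-\bar A)\frac{|G|^2}{A_2}.
\ee
If $\cb>\bar A$, then $G\neq0$ and $\re Z\geq(\cb-\bar A)/(\beta A_2)-1/(2\cb)$ in the whole half-plane $x\geq\cb$. When this constant is positive, Eq.~\eqref{crit} holds for all $k$ with one sufficiently large $\delta$. The zero again tends to $\cb$ when $k\to0$, since $G=O(k)$ on $\mathcal D$. Whatever the collision probability, we thus have
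\be
\frac{\bar A}{\cb}+\frac{A_2}{5A_0}<1\quad\Longrightarrow\quad\omega_q>c_1q\ \text{ for all }q\ell>0. \label{fast}
\ee
In ${}^3$He, where $\cb\gtrsim3$ and $A_0\gtrsim10$ \cite{BP}, it is enough that no $A_{l\geq2}$ exceed $2.5$.

\section{Resonance in the hydrodynamic to collisionless crossover}
We return to the contact gas with $\cb^2\geq0.19$. At large $k$ its response is a broad continuum, so we locate the resonance on the real frequency axis. As for a driven oscillator, the \emph{phase resonance} is a frequency $\omega_q^{\rm res}>0$ at which the density is in quadrature with the drive: $\re\chi_\rho=0$, or equivalently $\re D=0$. Such a frequency exists for every $k$, because $D(0)=-\cb^2$ and $|G|\leq1/(c-1)$ for $c>1$. At small $k$ it equals $c_1q[1+\beta r_1k^2+O(k^4)]$, which is $|\omega_q-\ii\Gamma_q|$ to this order.

We need a lower bound on $\re G$ for real $c>0$. For $y=0$ we have $X_++X_-<0.319k$, and Eq.~\eqref{Wbounds} gives
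\be
c\geq0.319\,k\quad\Longrightarrow\quad\re G>0. \label{smallk}
\ee
For the remaining values of $k$, we compare $G$ with the function $G_0$ obtained by replacing $M$ with the single rate $\gamma_0=\sqrt{\gamma\bar\gamma}$. The comparison rests on a variational inequality of the kind introduced by Cherkaev and Gibiansky for lossy media \cite{CG}.

Let $H=c-V'$ and $\tilde\psi=(H^2+\gamma_0^2/k^2)^{-1}e_2$. This function does not depend on $\epsilon$, so $\ps{\tilde\psi}{M\tilde\psi}\leq\bar\gamma\|\tilde\psi\|^2$. From Eq.~\eqref{aux},
\be
\ps{\tilde\psi}{e_2}=\big\langle M^{-1/2}(H-\ii M/k)\tilde\psi,\ M^{1/2}\psi\big\rangle.
\ee
In the squared norm of the first vector the cross terms cancel, leaving
\be
\ps{H\tilde\psi}{M^{-1}H\tilde\psi}+\frac{\ps{\tilde\psi}{M\tilde\psi}}{k^2}\leq\frac1\gamma\Big(\|H\tilde\psi\|^2+\frac{\gamma_0^2}{k^2}\|\tilde\psi\|^2\Big)=\frac{\ps{\tilde\psi}{e_2}}\gamma .
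\ee
The Cauchy--Schwarz inequality then gives $\gamma\ps{\tilde\psi}{e_2}\leq\ps{\psi}{M\psi}$. Now $I\equiv-\im G=\ps{\psi}{M\psi}/k$ and $I_0\equiv-\im G_0=\gamma_0\ps{\tilde\psi}{e_2}/k$. Therefore $I_0\leq\kappa I$, with $\kappa=\sqrt{\bar\gamma/\gamma}$.

The argument is unchanged if we subtract from $H$ the projector on $e_2$ divided by a real number $t$. This replaces $1/G$ by $1/G-1/t$, and likewise for $G_0$. The inequality becomes
\be
\kappa\frac{|G_0-t|^2}{I_0}-\frac{|G-t|^2}{I}\geq0\qquad\text{for all real }t .
\ee
The discriminant of this polynomial in $t$ cannot be positive, which means
\be
(\re G-\re G_0)^2\leq(\kappa+\kappa^{-1})II_0-I^2-I_0^2\leq\Big(\frac{\kappa-\kappa^{-1}}2\Big)^2I_0^2 .
\ee
Since $(\kappa-\kappa^{-1})/2<0.332$, we have for all $c$ and $k$
\be
\re G\geq\re\big[(1-0.332\,\ii)G_0\big]. \label{compare}
\ee

To evaluate the right-hand side, we write $c+\ii\gamma_0/k=(\zeta+\zeta^{-1})/2$, with $\zeta=\varrho e^{-\ii\vartheta}$, $0<\varrho<1$ and $0<\vartheta<\pi/2$. Then
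\be
c=\frac{\varrho+\varrho^{-1}}2\cos\vartheta,\qquad c^2=\cos^2\vartheta+\frac{\gamma_0^2}{k^2}\cot^2\vartheta. \label{elliptic}
\ee
Appendix~\ref{appG} shows that $G_0=2\zeta h$, where $|h-1|\leq1/4$ in general and $|h-1|\leq\varrho^2/35$ if $\vartheta\geq\pi/4$. Equation~\eqref{compare} gives
\be
\re G\geq2\varrho\big[\cos\vartheta-0.332\sin\vartheta-1.054\,|h-1|\big].
\ee
For $\vartheta\leq\pi/4$ the bracket exceeds $0.2$. Thus, whenever $\re G\leq0$,
\be
0\geq\re G\geq2\varrho\big[\cos\vartheta-0.332\sin\vartheta-0.031\varrho^2\big]. \label{bracket}
\ee
We distinguish two frequency ranges.

\emph{Low frequencies, $c^2\leq0.172$.} Equation~\eqref{elliptic} implies $\cos\vartheta\geq c\varrho$. Either $\re G>0$, or Eq.~\eqref{bracket} gives $c\re G\geq2c\varrho(c\varrho-0.363)>-0.066$. In both cases
\be
\re D<0.172-0.19+\frac4{15}\times0.066<0 .
\ee

\emph{Higher frequencies, $c^2\geq0.172$.} We claim that $\re G>0$. Suppose that it is not. Equation~\eqref{bracket} gives $\cos\vartheta\leq0.363$, so $(\varrho+\varrho^{-1})/2>1.14$ and $\varrho<0.6$. Using Eq.~\eqref{bracket} again, we get $\cos\vartheta-0.332\sin\vartheta<0.0112$. The left-hand side increases with $\cos\vartheta$ and exceeds $0.012$ at $\cos\vartheta=0.326$. Hence $\cos^2\vartheta<0.1063$ and $\cot^2\vartheta<0.119$. On the other hand, Eq.~\eqref{smallk} requires $c<0.319k$, so $\gamma_0^2/k^2<0.0943/c^2$. Equation~\eqref{elliptic} then gives
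\be
c^2<0.1063+\frac{0.119\times0.0943}{0.172}<0.1716,
\ee
a contradiction. Thus $\re G>0$, and $\re D<c^2-\cb^2$ in this range.

Together, the two ranges show that $\re D<0$ for $0\leq c\leq\cb$. This is our second main result: for $\kF a\geq-0.675$ and every $q\ell>0$,
\be
\boxed{\ \re\chi_\rho(q,\omega)<0\ \text{ for }0\leq\omega\leq c_1q,\qquad\text{hence}\qquad\omega_q^{\rm res}>c_1q.\ } \label{main2}
\ee
If $\re\chi_\rho$ has several zeros, the inequality holds for each of them.

\section{Conclusion}
The positive dispersion found in Ref.~\cite{R} at order $q^3$ persists to all orders for $q\ell\leq1$ and $\kF a\geq-0.675$, although the $q^5$ term opposes it. The phase resonance is shifted upward at every collision rate. This can be tested without fitting a line shape: when the gas is driven at $\omega=c_1q$, the phase lag of the density relative to its static response must be less than $90^\circ$.

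Two questions remain open for the weakly interacting gas. We have not followed the complex pole beyond $q\ell=1$. Also, Eq.~\eqref{main2} concerns the zero of $\re\chi_\rho$; we have not proved the same inequality for the maximum of the absorption line, on which the numerical observation of Ref.~\cite{R} rests. Finally, our results on the gas are statements about Eqs.~\eqref{transport} and \eqref{contact}. A quantitative comparison at $\kF a=-0.67$ would also need the higher-order corrections in $\kF a$ and $T/T_{\rm F}$ \cite{TK,K}.

\appendix
\section{Spectrum and inverse of the collision kernel}\label{appM}
We use the transformation of Refs.~\cite{BS68,JSW}. We divide $f(\epsilon)$ by $2\cosh(\epsilon/2)$ and take the Fourier transform, with $\xi$ conjugate to $\epsilon/\pi$. This map is unitary up to a constant, and sends $f=1$ to a multiple of $1/\cosh\xi$. The integral in Eq.~\eqref{M} is then a convolution, and
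\be
M_l=-\frac{\dd^2}{\dd\xi^2}+1-\frac{2\lambda_l}{\cosh^2\xi}.
\ee
For $0<\lambda_l\leq1$, this P\"oschl--Teller operator has a single bound state $\cosh^{-s}\xi$, where $s>0$ and $s(s+1)=2\lambda_l$. Its eigenvalue is $1-s^2$, and the rest of the spectrum is $[1,+\infty)$. The eigenvalue is $0$ for $\lambda=1$, $0.9062$ for $\lambda_2=1/5$, and $0.69507$ for $\lambda_3=3/7$, which is the largest of the $\lambda_{l\geq2}$. Since $M_0$ annihilates the constant and the average of $\epsilon^2$ is $\pi^2/3$, we also have $\ps{e_l}{Me_l}=\frac43(1-\lambda_l)$. This proves Eq.~\eqref{gaps}.

To invert $M_l$, we factor out $1/\cosh\xi$ and set $t=\tanh\xi$. The scalar product becomes $\frac12\int_{-1}^1\dd t$, and the constant function is still represented by $1$. On the derivatives of the Legendre polynomials, $M_lP_n'=(1-t^2)[n(n+1)-2\lambda_l]P_n'$. Their orthogonality for the weight $1-t^2$ gives the classical expansion
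\be
M_l^{-1}f=\sum_{n\ \rm odd}g_n(\lambda_l)\ps{P_n'}{f}P_n',\qquad g_n(\lambda)=\frac{2n+1}{n(n+1)[n(n+1)-2\lambda]}.
\ee
For $l=1$ and $f$ of zero average, one omits $n=1$ and subtracts the average of the result. With all indices odd, $P_n'=\sum_{j\leq n}(2j-1)P_{j-1}$. For $f=\sum_nx_nP_n'$ and $T_j=\sum_{n\geq j}x_n$, it follows that
\be
\ps{P_n'}{f}=\sum_{j\leq n}(2j-1)T_j,\qquad\|f\|^2=\sum_j(2j-1)T_j^2 . \label{tails}
\ee
Dropping $j=1$ amounts to subtracting the average of $f$. For $x_n=g_n(\lambda_2)$ we get $r_0=T_1$ and $r_1-r_0^2=\sum_{j\geq3}(2j-1)T_j^2$. When $\lambda_2\to1$ the first diverges and the second stays finite, so $r_1/r_0^2\to1$.

For the contact gas, let $g_n=g_n(1/5)$, $p_n=\ps{P_n'}{M_2^{-1}1}$ and $\tilde p_n=\ps{P_n'}{M_2^{-2}1}$. Equation~\eqref{tails} gives
\[
\begin{array}{c|cccccc}
n&1&3&5&7&9&11\\\hline
g_n&0.93750&0.05029&0.01239&0.00482&0.00236&0.00132\\
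p_n&1.0119&1.3837&1.6003&1.7523&1.8690&1.9638\\
\tilde p_n&1.061&1.621&2.003&2.297&2.539&2.744
\end{array}
\]
The terms $n\geq13$ are summed as integrals, using $g_n\simeq2/(n+\frac12)^3$, $p_n\simeq2.005+L$ and $\tilde p_n\simeq2.837+2.255L+L^2/2$, with $L=\frac12\ln[(2n+1)/25]$. They contribute at most about $2\%$ to each of the six constants. We find
\be
r_0=\sum g_n\simeq1.012,\quad r_1=\sum g_np_n\simeq1.061,\quad r_2=\sum g_np_n^2\simeq1.132,\quad r_3=\sum g_np_n\tilde p_n\simeq1.222 .
\ee
The $l=3$ parts of Eq.~\eqref{s} involve $\sum g_n(3/7)p_n^2$, $\sum g_n(3/7)p_n\tilde p_n$, and the squared norm \eqref{tails} for $x_n=g_n(3/7)p_n$. The $l=1$ parts involve the same sums with $g_n(1)$, $p_n-r_0$ and $\tilde p_n-r_1$, restricted to $n,j\geq3$. In this order,
\begin{align}
s_2&\simeq\tfrac9{35}\times1.521+\tfrac4{15}\times0.023\simeq0.397,\\
s_3&\simeq\tfrac9{35}(2\times1.630+2.184)+\tfrac4{15}(2\times0.039+0.016)\simeq1.425 .
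\end{align}
As a check, $r_0$ and $r_1$ reproduce the values $\tau_\eta\simeq1.288\,\tau_\sigma$ and $t_\eta\simeq1.311\,\tau_\sigma$ of Ref.~\cite{R}. None of these approximate sums is used in the proofs of Eqs.~\eqref{main1}, \eqref{fast} and \eqref{main2}.

\section{Resolvent for a single relaxation rate}\label{appG}
We have $G_0=\ps{e_2}{(z-V')^{-1}e_2}$ with $z=(\zeta+\zeta^{-1})/2$. The decaying solution of the recurrence $zy_l=b_{l-1}y_{l-1}+b_ly_{l+1}$ is $y_l=\sqrt{2l+1}\,Q_l(z)$, where
\be
Q_l(z)=\frac{\sqrt\pi\,l!}{\Gamma(l+\frac32)}\,\zeta^{l+1}\,{}_2F_1\big(\tfrac12,l+1;l+\tfrac32;\zeta^2\big)
\ee
is the Legendre function of the second kind. Therefore
\be
G_0=\frac{y_2}{b_1y_1}=\frac{5Q_2(z)}{2Q_1(z)}=2\zeta h(\zeta^2),\qquad h(w)=\frac{{}_2F_1(\frac12,3;\frac72;w)}{{}_2F_1(\frac12,2;\frac52;w)} .
\ee
We use the following consequence of Gauss's continued fraction \cite{Wall,Kustner}. If $0<a_1<a_3$ and $0<a_2<a_3$, there is a probability measure $\sigma$ on $[0,1]$ such that, for $|w|<1$,
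\be
\frac{{}_2F_1(a_1,a_2+1;a_3+1;w)}{{}_2F_1(a_1,a_2;a_3;w)}=\int_0^1\frac{\dd\sigma(t)}{1-tw}.
\ee
It gives $h(w)-1=\int tw\,\dd\sigma(t)/(1-tw)$. Since $Q_2/Q_1\to1$ when $z\to1^+$, we have $h(1^-)=5/4$, and so $|h(w)-1|\leq h(1^-)-1=1/4$. If $\vartheta\geq\pi/4$, then $w=\zeta^2$ has a nonpositive real part and $|1-tw|\geq1$. In that case
\be
|h(w)-1|\leq|w|\,h'(0)=\varrho^2\Big(\frac37-\frac25\Big)=\frac{\varrho^2}{35}.
\ee

\begin{thebibliography}{99}
\bibitem{BS68} G. A. Brooker and J. Sykes, Phys. Rev. Lett. \textbf{21}, 279 (1968).
\bibitem{JSW} H. H{\o}jgaard Jensen, H. Smith, and J. W. Wilkins, Phys. Lett. A \textbf{27}, 532 (1968).
\bibitem{SB70} J. Sykes and G. A. Brooker, Ann. Phys. (N.Y.) \textbf{56}, 1 (1970).
\bibitem{BP} G. Baym and C. Pethick, \emph{Landau Fermi-Liquid Theory} (Wiley, New York, 1991).
\bibitem{BS70} G. A. Brooker and J. Sykes, Ann. Phys. (N.Y.) \textbf{61}, 387 (1970).
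\bibitem{AK} A. A. Abrikosov and I. M. Khalatnikov, Rep. Prog. Phys. \textbf{22}, 329 (1959).
\bibitem{Bedell} K. Bedell and C. J. Pethick, J. Low Temp. Phys. \textbf{49}, 213 (1982).
\bibitem{Yale} S. Huang \emph{et al.}, Emergence of sound in a tunable Fermi fluid, arXiv:2407.13769.
\bibitem{R} T. Repplinger, S. Huang, Y. Ji, N. Navon, and H. Kurkjian, Dispersion of first sound in a weakly interacting ultracold Fermi liquid, arXiv:2409.10099.
\bibitem{TK} P.-L. Taillat and H. Kurkjian, Exact perturbative expansion of the transport coefficients of a normal low-temperature Fermi gas with contact interactions, arXiv:2502.03423.
\bibitem{K} H. Kurkjian, The crossover from classical to quantum transport in a weakly-interacting Fermi gas, arXiv:2512.17379.
\bibitem{TK2} P.-L. Taillat and H. Kurkjian, A low-energy effective Hamiltonian for Landau quasiparticles: II. Application to the contact Fermi gas, arXiv:2607.07041.
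\bibitem{G1} L. Gavassino, The causal diamond of relativistic hydrodynamics, arXiv:2610.02416.
\bibitem{G2} L. Gavassino, Exact resummation of hydrodynamics for arbitrary elastic scattering integral, arXiv:2610.05930.
\bibitem{CG} A. V. Cherkaev and L. V. Gibiansky, J. Math. Phys. \textbf{35}, 127 (1994).
\bibitem{Wall} H. S. Wall, \emph{Analytic Theory of Continued Fractions} (Van Nostrand, New York, 1948).
\bibitem{Kustner} R. K\"ustner, Comput. Methods Funct. Theory \textbf{2}, 597 (2002).
\end{thebibliography}
\end{document}
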